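# Convergence of iterated stable processes by Fatou's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casse and Marckert proved that the finite-dimensional laws of a composition of $n$ independent stable processes converge when the index exceeds $1$ and the drift lies in $(-1,1)$. Their proof rests on the ergodic theory of Harris chains. We give a short proof that uses no ergodic theorem. Jensen's inequality, applied to one pair of points at a time, gives tightness. Fatou's lemma then shows that the densities converge to their pointwise lower limit. We also recover the description of the Brownian limit, settle the case of drift $\pm1$, and prove a conjecture from the same paper.

## 1. The theorem

Fix $\alpha\in(0,2]$, $\sigma>0$ and $r\in\mathbb R$, and put $H=1/\alpha$. Let $Z$ have characteristic function $e^{-\sigma^\alpha|u|^\alpha}$. Let $X$ be the two-sided stable process: $(X(t))_{t\ge0}$ and $(-X(-t))_{t\ge0}$ are independent Lévy processes, each distributed as $r+Z$ at time $1$. Thus $X(0)=0$, the increments of $X$ are stationary and independent on the whole line, and

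$$X(x)-X(y)\overset d= r(x-y)+|x-y|^H Z. \tag{1}$$

Let $X_1,X_2,\dots$ be independent copies of $X$. Set $I^{(n)}=X_n\circ\dots\circ X_1$, with $I^{(0)}$ the identity. For $x\in\mathbb R^k$ we always put $x_0=0$. Let $U_k$ be the open set of $x\in\mathbb R^k$ such that $x_0,x_1,\dots,x_k$ are distinct.

**Theorem 1.**

**(a)** *Let $\alpha>1$ and $|r|<1$. For each $k\ge1$ there is a law $\mu_k$ on $U_k$ such that, for every $t\in U_k$, the law of $(I^{(n)}(t_1),\dots,I^{(n)}(t_k))$ converges to $\mu_k$ in total variation. If $(I_1,\dots,I_k)\sim\mu_k$ is independent of $X$, then:*

- *$(I_1,\dots,I_k)$ is exchangeable, and $(X(I_1),\dots,X(I_k))\sim\mu_k$;*
- *$(I_2-I_1,\dots,I_k-I_1)\sim\mu_{k-1}$ for $k\ge2$;*
- *if $r=0$, then $I_1\overset d=\varepsilon\prod_{i\ge0}|Z_i|^{\alpha^{-i}}$, where the $Z_i$ are independent copies of $Z$ and $\varepsilon$ is an independent fair sign.*

**(b)** *Let $\alpha<1$, or let $\alpha>1$ and $|r|>1$. For every $t\ne0$, we have $|I^{(n)}(t)|\to\infty$ with positive probability. In particular, $I^{(n)}(t)$ does not converge in law.*

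**(c)** *Let $\alpha=1$ and $t\neq0$. If $r^2+\sigma^2\ge1$, then $I^{(n)}(t)$ does not converge in law. If $r^2+\sigma^2<1$, then $I^{(n)}(t)\to0$ almost surely.*

This is the main theorem of Casse and Marckert [2, Theorem 5.1]. All references to [2] are to its arXiv version. The statement there leaves implicit that the $t_i$ are distinct. It also asserts non-convergence whenever $\alpha=1$. That assertion is false when $r^2+\sigma^2<1$, and (c) is the corrected form.

### Previous work

Athreya [1] treated $k=1$ without drift. Turban [12] identified the one-point limit for Brownian motion. Curien and Konstantopoulos [3] proved (a) for Brownian motion and all $k$, and Casse and Marckert adapted their argument to stable processes. I know of no other proof of (a) for $k\ge2$.

That argument has three parts.

1. It proves a drift inequality for the Lyapunov function $\max_i|x_i|+\sum_{i<j}|x_i-x_j|^{-1/\alpha}$. This uses the running maximum of $X$ and, in [2], the unimodality of stable laws.
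2. It checks irreducibility and aperiodicity, and finds a petite set outside which the drift is negative.
3. It invokes the ergodic theorem for positive Harris chains [9, Theorem 13.0.1].

The last step could instead use the version of Harris' theorem in [5]. One could also construct an invariant law and apply Doob's theorem, which has direct proofs in [4, 7]. Each route hands the convergence over to a separate ergodic theorem.

### What is new

The proof of (a) below writes the limit down as a pointwise lower limit of densities. One inequality then gives its existence, its invariance, its independence of $t$, and the convergence (Lemma 2). The only estimates needed are two scalar recursions.

There is no $k$-point drift inequality, maximal inequality, recurrence theory, coupling or fixed-point theorem. Sections 2 and 3 contain the entire proof of Theorem 1.

The conclusion of Lemma 2 is classical, and the contribution is its short proof. That proof is in the spirit of Doeblin's minorization and the lower functions of Lasota and Yorke [8]. The use of one positive and one negative moment comes from [3]. The arguments for the listed properties of $\mu_k$, and for (b) and (c), streamline those of [2, 3].

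Sections 4 and 5 are supplements. Section 4 deduces the other theorem of [2], on the Brownian limit, and treats reflected Brownian motion. Section 5 settles two points left open in [2].

We use the following textbook facts. The variable $Z$ has a bounded, continuous, strictly positive density $\varphi$, and $\mathbb E|Z|<\infty$ if $\alpha>1$. Boundedness and continuity follow from Fourier inversion. Positivity holds because $Z$ is a scale mixture of centred Gaussians. See [10, §§1.2–1.3].

## 2. The lower limit is the limit

Let $U\subset\mathbb R^k$ be open. Let $p:U\times U\to(0,\infty)$ be continuous, with $\int p(x,y)\,dy=1$ for all $x$. Put
$$Pf(y)=\int f(x)p(x,y)\,dx,$$
so that $\int Pf=\int f$ for $f\ge0$. A sequence of probability densities is *tight in $U$* if, for each $\delta>0$, they all give mass at least $1-\delta$ to one compact subset of $U$.

**Lemma 2.** *Let $(f_n)$ and $(g_n)$ be sequences of probability densities, tight in $U$, with $f_{n+1}=Pf_n$ and $g_{n+1}=Pg_n$. Then*
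$$f=\min\big(\liminf_n f_n,\ \liminf_n g_n\big)$$
*is a probability density, both sequences converge to $f$ in $L^1$, and $Pf=f$.*

*Proof.* We have $\min(f_n,f)\to f$ pointwise. By Fatou's lemma, $c:=\int f\le1$.

Suppose $c<1$, and put $\delta=(1-c)/2$. Choose a compact $K\subset U$ to which every $f_n$ and $g_n$ gives mass at least $c+\delta$. Put $h(y)=\min_{x\in K}p(x,y)>0$. In the decomposition $f_n=\min(f_n,f)+(f_n-f)^+$, the last term has mass at least $\delta$ on $K$. Hence
$$f_{n+1}\ge P\min(f_n,f)+\delta h .$$
Fatou's lemma gives $\liminf f_n\ge Pf+\delta h$. The same holds for $g_n$, so
$$f\ge Pf+\delta h .$$
Integrating gives $c\ge c+\delta\int h$, which is absurd.

Thus $c=1$. By dominated convergence, $\|f_n-f\|_1=2-2\int\min(f_n,f)\to0$, and likewise for $g_n$. Letting $n\to\infty$ in $f_{n+1}=Pf_n$ gives $Pf=f$. ∎

## 3. Proof of Theorem 1

### Convergence in (a)

The vectors $(I^{(n)}(t_i))_{1\le i\le k}$ form a Markov chain on $U_k$. We check the two hypotheses of Lemma 2.

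*The transition density is positive and continuous.* For $s>0$, the density of $X(s)$ is $q_s(z)=s^{-H}\varphi(s^{-H}(z-rs))$. Given $x\in U_k$, order its points as $x_{\pi(0)}<\dots<x_{\pi(k)}$. By independence of the increments, $(X(x_i))_{1\le i\le k}$ has density
$$p(x,y)=\prod_{j=1}^k q_{x_{\pi(j)}-x_{\pi(j-1)}}\big(y_{\pi(j)}-y_{\pi(j-1)}\big).$$
This is positive. It is continuous because $\pi$ is locally constant in $x$.

*The laws are tight.* A variable $W$ with density at most $b$ satisfies
$$\mathbb E|W|^{-1/2}\le 1+b\int_{-1}^1|w|^{-1/2}\,dw=1+4b. \tag{2}$$
This applies to every translate of $Z$, with the same $b$. So (1) gives a constant $C$ such that, whenever $d=|x-y|>0$,
$$\mathbb E|X(x)-X(y)|\le |r|d+Cd^{H},\qquad \mathbb E|X(x)-X(y)|^{-1/2}\le Cd^{-H/2}. \tag{3}$$

Fix $0\le i<j\le k$ and let $D_n=|I^{(n)}(t_i)-I^{(n)}(t_j)|$. Put $a_n=\mathbb ED_n$ and $b_n=\mathbb ED_n^{-1/2}$. Condition on $I^{(n)}$, apply (3), and use Jensen's inequality, noting that $H<1$:
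$$a_{n+1}\le|r|a_n+Ca_n^H,\qquad b_{n+1}\le Cb_n^H. \tag{4}$$
Choose $M\ge\max(a_0,b_0)$ so large that $|r|M+CM^H\le M$. By induction, $a_n,b_n\le M$ for all $n$. Markov's inequality gives
$$\mathbb P\big(D_n\notin[1/L,L]\big)\le M(L^{-1}+L^{-1/2}).$$
The set $\{x: 1/L\le|x_i-x_j|\le L\text{ for all }0\le i<j\le k\}$ is a compact subset of $U_k$. A union bound over the pairs therefore proves tightness.

Now apply Lemma 2 to the densities, at times $n\ge1$, of the chains started from any two points of $U_k$. Both laws converge in total variation to the same invariant law. Call it $\mu_k$.

### The properties of $\mu_k$

Invariance has just been proved. Permuting the $t_i$ permutes the coordinates without changing the limit, so $\mu_k$ is exchangeable.

For each $a$, the processes $X(\cdot)-X(a)$ and $X(\cdot-a)$ have the same finite-dimensional laws. By conditioning and induction,
$$\big(I^{(n)}(t_i)-I^{(n)}(t_1)\big)_{2\le i\le k}\overset d=\big(I^{(n)}(t_i-t_1)\big)_{2\le i\le k}.$$
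The right side converges in law to $\mu_{k-1}$, which proves the second property.

From now on write $Y_n=I^{(n)}(t)$ for a real $t\ne0$. If $r=0$, then $Y_n$ has a symmetric law for $n\ge1$, and iterating (1) gives
$$|Y_n|\overset d=|t|^{H^n}\prod_{i=0}^{n-1}|Z_i|^{H^i}.$$
By (2) and $\mathbb E|Z|<\infty$, the series $\sum_iH^i\,\mathbb E\big|\log|Z_i|\big|$ converges. So the product converges almost surely, which proves the third property.

### Proof of (b)

Put $\beta=|H-1|>0$. We claim that there are $\kappa>1$ and $C'$ with
$$\mathbb P\big(|X(y)|<\kappa|y|\big)=\mathbb P\big(\big|r+|y|^{H-1}Z\big|<\kappa\big)\le C'|y|^{-\beta}\qquad(y\ne0).$$
If $H>1$, take $\kappa=2$ and use that $\varphi$ is bounded. If $H<1<|r|$, take $\kappa\in(1,|r|)$. The event then forces $|Z|>(|r|-\kappa)|y|^{\beta}$, and Markov's inequality applies.

Condition on $|Y_1|\ge R$, an event of positive probability. The probability that $n\ge1$ is the first index with $|Y_{n+1}|<\kappa|Y_n|$ is at most $C'(\kappa^{n-1}R)^{-\beta}$. For large $R$, these bounds sum to less than $1$. So with positive probability there is no such index, and then $|Y_n|\to\infty$.

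### Proof of (c)

By (1) and the symmetry of $Z$, the ratios $Y_{n+1}/Y_n$ are independent copies of $r+Z$. So $\log|Y_n|$ is a random walk. As $Z$ is Cauchy, its steps have finite, nonzero variance.

Write $Z=\sigma\tan\theta$ with $\theta$ uniform on $[0,2\pi]$. For a constant $\theta_0$,
$$r+Z=\sqrt{r^2+\sigma^2}\;\frac{\cos(\theta-\theta_0)}{\cos\theta}.$$
The two cosines have the same law, so the mean step is $\frac12\log(r^2+\sigma^2)$.

If this mean is negative, then $Y_n\to0$ almost surely by the law of large numbers. Otherwise the central limit theorem gives $\liminf_n\mathbb P(|Y_n|>R)\ge\frac12$ for every $R$, so $(Y_n)$ is not tight. This completes the proof of Theorem 1. ∎

## 4. The Brownian results

By dominated convergence, (a) also holds for a random starting point in $U_k$ that is independent of the $X_n$.

### The law of the gaps

Let $X$ be standard two-sided Brownian motion. The *gaps* of $k+1$ distinct points are the $k$ distances between neighbours, read from left to right. Let $G$ be the gaps of $\{0,I_1,\dots,I_k\}$ under $\mu_k$.

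By (a), $G$ also has the law of the gaps of an exchangeable vector with law $\mu_{k+1}$. It follows that $\mu_k$ is the law of $(S_{\tau(i)}-S_{\tau(0)})_{1\le i\le k}$, where $S_j=G_1+\dots+G_j$ and $\tau$ is an independent uniform permutation of $\{0,\dots,k\}$.

For a permutation $\tau$ of $\{0,\dots,k\}$, define a $k\times k$ matrix by
$$A_\tau(i,j)=\mathbf 1\big\{\min(\tau(j-1),\tau(j))<i\le\max(\tau(j-1),\tau(j))\big\}.$$
For $\lambda\in(0,\infty)^k$, put $s_j=\sqrt{2\lambda_j}$ and
$$F_\tau(\lambda)=A_\tau s,\qquad w_\tau(\lambda)=\prod_{i=1}^k\frac{s_i}{2F_{\tau,i}(\lambda)}.$$
Every row of $A_\tau$ has between $1$ and $k$ ones. So $F_\tau$ maps the box $\mathcal B=[2,2k^2]^k$ into itself.

**Theorem 3** ([2, Proposition 4.6 and Theorem 4.10]). *We have $\sum_\tau w_\tau=1$. Let $(\Lambda^{(n)})$ be the chain that jumps from $\lambda$ to $F_\tau(\lambda)$ with probability $w_\tau(\lambda)$. From every starting point, it converges in law to the same law $\nu_k$, carried by $\mathcal B$. Moreover,*
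$$G\overset d=(\xi_1/\Lambda_1,\dots,\xi_k/\Lambda_k),$$
*where $\Lambda\sim\nu_k$ and the $\xi_i$ are standard exponentials, all independent.*

In [2] the quotients are misprinted as products. The one-step computation below is theirs.

*Proof.* Take $k+1$ points whose gaps are independent exponentials with rates $\lambda_j$. The increments of $X$ over these gaps are independent. The $j$th has characteristic function $\lambda_j/(\lambda_j+u^2/2)$, hence density $\frac12s_je^{-s_j|z|}$.

Number the points $0,\dots,k$ from left to right. Let $\tau(j)\in\{0,\dots,k\}$ be the rank of the image of point $j$, and let $g$ be the gaps of the images. The $j$th increment has modulus $\sum_iA_\tau(i,j)g_i$, and its sign is fixed by $\tau$. For fixed $\tau$, the increments and the $g_i$ are integer linear combinations of each other, so $\det A_\tau=\pm1$. The joint density of $(\tau,g)$ is therefore
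$$\prod_j\frac{s_j}2\exp\Big(-s_j\sum_iA_\tau(i,j)g_i\Big)=w_\tau(\lambda)\prod_iF_{\tau,i}(\lambda)\,e^{-F_{\tau,i}(\lambda)g_i}.$$

Thus $\sum_\tau w_\tau=1$. Start from points $0<t_1<\dots<t_k$ with such gaps, and let $\Lambda^{(0)}=\lambda$. By induction, the gaps $G^{(n)}$ after $n$ steps satisfy
$$\mathbb P\big(G^{(n)}_i>x_i\text{ for all }i\big)=\mathbb E\,e^{-\langle x,\Lambda^{(n)}\rangle},\qquad x\in[0,\infty)^k.$$
By Theorem 1(a), the left side tends to $\mathbb P(G_i>x_i\text{ for all }i)$. This limit does not depend on $\lambda$ and tends to $1$ as $x\to0$.

By the continuity theorem for Laplace transforms, $\Lambda^{(n)}$ converges in law to some $\Lambda$ with $\mathbb Ee^{-\langle x,\Lambda\rangle}=\mathbb P(G_i>x_i\text{ for all }i)$. This is the stated representation. Starting in $\mathcal B$ shows that $\Lambda\in\mathcal B$ almost surely. ∎

### Reflected Brownian motion

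The same convergence proof applies to $X=|B|$, with $B$ a standard Brownian motion [2, Proposition 4.12]. The state space is now $U_k\cap(0,\infty)^k$.

The process $|B|$ is Markov, with transition density $q_s(v-u)+q_s(v+u)$ from $u$ to $v$, where $q_s$ is the density of $B(s)$. So $p$ is again a product of positive continuous factors.

Both bounds in (3) hold with $r=0$ and $H=\frac12$. The first follows from the triangle inequality. For the second, let $0\le x<y$. Given $B(x)$, the variable $(|B(y)|-|B(x)|)/\sqrt{y-x}$ has density at most $1$, so (2) applies.

Hence the laws converge in total variation to an exchangeable limit independent of $t$. For $k=1$ the limit is exponential with rate $2$, since the first paragraph of the proof of Theorem 3 shows that this law is invariant.

## 5. Two further results

### Critical drift

The case $\alpha>1$, $|r|=1$ is not covered in [2].

**Proposition 4.** *If $\alpha>1$, $|r|=1$ and $t\ne0$, then $Y_n=I^{(n)}(t)$ does not converge in law.*

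*Proof.* Suppose that $Y_n$ converges in law to $Y$. The second recursion in (4) holds for every $r$. So $\mathbb E|Y_n|^{-1/2}$ is bounded, and $Y\ne0$ almost surely.

Let $\varphi_s$ be the density of $s^HZ$. Then $\varphi_s\le\|\varphi\|_\infty s^{-H}$. As a Gaussian scale mixture, $\varphi_s(y)$ decreases in $|y|$, so also $|y|\varphi_s(y)\le1$.

By convolution and symmetry, $\mathbb E\varphi_s(X(y))=\varphi_{s+|y|}(ry)=\varphi_{s+|y|}(y)$. This function of $y$ is bounded and continuous, as is $\varphi_s$. Passing to the limit along the chain gives $\mathbb E\varphi_s(Y)=\mathbb E\varphi_{s+|Y|}(Y)$.

Integrate over $0<s<T$. Both integrals are finite because $H<1$, and rearranging gives
$$\mathbb E\int_0^{|Y|}\varphi_s(Y)\,ds=\mathbb E\int_T^{T+|Y|}\varphi_s(Y)\,ds\le\mathbb E\min\big(1,\|\varphi\|_\infty|Y|T^{-H}\big).$$
The left side is a positive constant, while the right side tends to $0$ as $T\to\infty$. This is a contradiction. ∎

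Together with Theorem 1, this shows that $I^{(n)}(t)$ has a non-degenerate limit law exactly when $\alpha>1$ and $|r|<1$.

### The support of $\nu_k$

Put $\mathcal F(S)=\bigcup_\tau F_\tau(S)$ and $\Theta_k=\bigcap_n\mathcal F^n(\mathcal B)$. The following statement is conjectured in [2, §4.1], where its first half is proved for $k=2$.

**Proposition 5.** *For every $k\ge1$, the support of $\nu_k$ is $\Theta_k$, and this set has Lebesgue measure zero.*

*Proof.* Let $S\subset\mathcal B$ be the support. The maps and weights are continuous, so the limit law $\nu_k$ is invariant. The weights are positive and $S$ is compact, so $S=\mathcal F(S)$. In particular $S\subset\Theta_k$.

Each $F_\tau$ is order-preserving and homogeneous of degree $\frac12$. It is therefore $\frac12$-Lipschitz for Thompson's metric $\max_i|\log(\lambda_i/\lambda_i')|$ [11]. As in Hutchinson's argument [6], every point of $\mathcal F^n(\mathcal B)$ is then within $2^{-n}\log k^2$ of $\mathcal F^n(S)=S$. Hence $\Theta_k=S$.

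Let $m(d\lambda)=\prod_i d\lambda_i/\lambda_i$, which is Lebesgue measure in logarithmic coordinates. In these coordinates, the injective map $F_\tau$ has Jacobian matrix with entries $A_\tau(i,j)s_j/(2F_{\tau,i})$. Its determinant is $\pm w_\tau$. Hence
$$\sum_\tau m(F_\tau(S))=\int_S\sum_\tau w_\tau\,dm=m(S).$$

Let $\rho(j)=k-j$, and let $R$ reverse the order of the coordinates. The definition of $A_\tau$ gives
$$F_{\rho\circ\tau}=R\circ F_\tau,\qquad F_{\tau\circ\rho}=F_\tau\circ R.$$
The first identity and $S=\mathcal F(S)$ give $R(S)=S$. The second then gives $F_{\tau\circ\rho}(S)=F_\tau(S)$. Since $\tau\circ\rho\ne\tau$, the sets $F_\tau(S)$ that cover $S$ coincide in pairs. Therefore
$$m(S)\le\tfrac12\sum_\tau m(F_\tau(S))=\tfrac12m(S).$$
As $m(S)$ is finite, it is zero. ∎
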